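\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\SA}{\ensuremath{\mathrm{SA}}}
\newcommand{\LF}{\ensuremath{\mathrm{LF}}}
\newcommand{\tg}{\ensuremath{\mathrm{tag}}}
\newcommand{\lo}{\ensuremath{\mathit{lo}}}
\newcommand{\hi}{\ensuremath{\mathit{hi}}}
\newcommand{\occ}{\ensuremath{\mathit{occ}}}
\newcommand{\K}{\ensuremath{\mathcal{K}}}

\begin{document}

\title{Bidirectional search with one run-length BWT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fully functional bidirectional index tracks the occurrences of a pattern while characters are added and removed at both of its ends. The bidirectional versions of the $r$-index store a second Burrows-Wheeler Transform (BWT), for the reversed text, and can only add characters. We show that neither limitation is necessary. Given a text $T[1..n]$ whose BWT has $r$ runs, we build an $O(r)$-space index with which we can add or remove a character at either end of a pattern of length $m$, and obtain the pattern's new suffix-array interval, in $O(\log^2 m \log^{4+\epsilon} n)$ worst-case time. We can then list its $\occ$ occurrences in $O(\log n + \occ)$ time. A search keeps $O(m \log^2 n)$ words of working memory and never needs random access to $T$. The same bounds hold for finding the nodes reached by a pattern in an arbitrary Wheeler graph whose edge list has $r$ runs, even though the reverse of such a graph is usually not Wheeler. Our method resembles the tag arrays of Wheeler maps: we tag each backward step with its effect, and recover an interval from sums of tags.
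\end{abstract}

\section{Introduction}
\label{sec:introduction}

Few of the algorithms that compare sequencing reads with a reference process a read in one direction only. An aligner that tolerates mismatches does better to start in the middle of the read and grow its match both ways~\cite{KST16}. A seed finder slides a window along the read, lengthening it at one end and shortening it at the other. An assembler walking a variable-order de Bruijn graph does all of these things~\cite{BC19}. Each of them needs an index that lets it {\em extend} and {\em contract} a pattern at either end, and that says after every edit how often the pattern occurs.

For a single genome this is well understood. Backward search on the Burrows-Wheeler Transform (BWT) extends a pattern to the left, and a second BWT, of the reversed text, extends it to the right~\cite{Lam09}. Belazzougui and Cunial~\cite{BC19} added both contractions, in constant time and $O(n \log \sigma)$ bits for a text of length $n$ over $\sigma$ characters. They called the result {\em fully functional}.

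A pangenome is too large for such an index, but it is repetitive, so the number $r$ of runs in its BWT is small. The $r$-index~\cite{GNP20} takes $O(r)$ space and extends patterns to the left. Arakawa et al.~\cite{ANS22}, Depuydt et al.~\cite{bmove} and, most recently, Fischer and Nalbach~\cite{FN26} made it bidirectional in $O(r + \bar r)$ space, where $\bar r$ is the number of runs for the reversed text. Their indexes are very fast, but they do not contract patterns, and $\bar r$ can exceed $r$ by a logarithmic factor~\cite{Giuliani21}.

The published ways to obtain all four edits in polylogarithmic time on repetitive texts take more than $O(r)$ space in the worst case. Belazzougui and Cunial have a variant whose size is that of the compact word graphs of the text and its reverse, which is at least $r$ and can be far larger. Gagie et al.'s suffix tree~\cite{GNP20} takes $O(r \log (n/r))$ space. Kempa and Kociumaka's suffix array~\cite{KK23} has size bounded in terms of substring complexity, and that bound can also be a logarithmic factor above $r$. The gap between $O(r)$ space and suffix-tree functionality has been noted before~\cite{PHONI}, and there is an evident obstacle to closing it. All these structures offer random access to the text, which is not known to be possible in $O(r)$ space even in $n^{o(1)}$ time~\cite{DK26}.

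Graphs pose a further difficulty. Backward search generalizes to Wheeler graphs~\cite{GMS17}, which include tries and de Bruijn graphs, and it can be run-length compressed there too~\cite{Prezza21}. Reversing the edges of a Wheeler graph usually destroys the Wheeler property, however, so there is no second BWT to store. Conte et al.~\cite{Conte23} showed how to slide a window over a pattern on a Wheeler DFA, but we know of no run-length compressed index that edits both ends freely.

Our approach resembles the Wheeler maps of Bal\'a\v{z} et al.~\cite{WheelerMaps}, which were designed for another purpose: reporting where a match falls in a pangenome graph. They attach a tag to each suffix and store the tags by runs, in BWT order. They then observe that the longest common prefixes between consecutive run endpoints, one number per endpoint, suffice to tell which runs a pattern's interval meets. This lets them find the tags without finding the interval. We work in the opposite direction. With suitable tags, knowing which runs are met by {\em every suffix} of the pattern determines the interval, as a sum. Since each pair of consecutive endpoints has only one longest common prefix, it needs to be stored for only a constant number of pattern-length scales. That is how we avoid the factor $\log (n/r)$.

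In precise terms, we want to index $T[1..n]$ in $O(r)$ space so that a search can start from the empty pattern, add or remove one character at a time at either end, and learn the pattern's suffix-array interval after each edit. Repeating the backward search solves this in time roughly proportional to the length $m$ of the pattern. The question is whether polylogarithmic time is possible.

\paragraph*{Our contribution.}
We show that it is. Our $O(r)$-space index performs each of the four edits in $O(\log^2 m \log^{4+\epsilon} n)$ worst-case time, for any constant $\epsilon > 0$ and any integer alphabet, and can then list the pattern's occurrences in $O(\log n + \occ)$ time. Searches are deterministic. As far as we know, no published $O(r)$-space index maintains the interval in polylogarithmic time even under the two extensions alone. We prove the same space and edit time for all Wheeler graphs, deterministic or not. As a by-product, we can preprocess a pattern in near-linear time and then find the interval of any of its substrings in polylogarithmic time.

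There are two costs. Our edits are slower than those of the larger indexes above. Also, those indexes describe the current pattern in a constant number of words, whereas a search in ours keeps the pattern and $O(m \log^2 n)$ words of working memory. This memory is what lets us do without random access: whatever is too expensive to store for the whole text is rebuilt around the pattern as it grows.

Several of our tools are borrowed. Viewing $\LF$ as a piecewise shift underlies Nishimoto and Tabei's move structure~\cite{NT21}. Our anchors are a simple form of Kempa and Kociumaka's synchronizing sets~\cite{KK19}. Those authors also used weighted range counting around such positions, at doubling scales and with a separate treatment of periodic strings~\cite{KK23}. Gagie's funnels~\cite{Gagie26} cross many backward steps at once in practice, along strings chosen at construction time. Our worst-case bounds use global rebuilding~\cite{Overmars83}, and our reduction for graphs uses the smallest and largest strings entering each node, as Conte et al.~\cite{Conte23} did.

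\paragraph*{Roadmap.}
Section~\ref{sec:preliminaries} sets up a form of backward search that covers both texts and graphs. In Section~\ref{sec:tagging} we define our tags and explain how their sums give intervals. Section~\ref{sec:anchoring} describes the index and proves that it takes $O(r)$ space. In Section~\ref{sec:crossing} we combine it with tables built at query time to perform many backward steps at once. Section~\ref{sec:editing} shows how to keep those tables up to date and gives our result for texts, and Section~\ref{sec:graphs} extends it to Wheeler graphs. Section~\ref{sec:concl} lists some questions we leave open.

\section{Preliminaries}
\label{sec:preliminaries}

We work in the word RAM with $\Theta(\log n)$-bit words and measure space in words. Characters are integers that fit in a word, patterns have length at most $n$, and $\log m$ stands for $\log (m + 2)$. We take suffix arrays, the BWT and the $\LF$ mapping for granted; see Navarro's survey~\cite{Navarro21}. We use two data structures as black boxes.

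\begin{theorem}[Chazelle~\cite{Chazelle88}]
\label{thm:chazelle}
Given $N \leq n^{O(1)}$ points in the plane with $O(\log n)$-bit integer coordinates and weights, we can build an $O(N)$-space data structure that returns the total weight in any axis-parallel rectangle in $O(\log^{2+\epsilon} n)$ time.
\end{theorem}

\begin{theorem}[Gagie et al.~\cite{GNP20}; Nishimoto and Tabei~\cite{NT21}]
\label{thm:phi}
For a text whose BWT has $r$ runs, there is an $O(r)$-space data structure that, given $\SA[q]$ and $k \leq n - q$, lists $\SA[q+1..q+k]$ in $O(\log n + k)$ time.
\end{theorem}

The following definition keeps only what backward search needs from the BWT.

\begin{definition}
A {\em sorted system} has {\em rows} $1, \ldots, n$, each with a character $F[q]$ and a successor row $\Psi(q)$, such that the pairs $(F[q], \Psi(q))$ are lexicographically nondecreasing in $q$. A {\em run} is a maximal range of rows on which $F$ is constant and $\Psi$ increases by one from each row to the next. The string of row $q$ is the infinite string $S_q = F[q]\, F[\Psi(q)]\, F[\Psi^2(q)] \cdots$.
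\end{definition}

Induction on the length of prefixes shows that $S_1 \leq \cdots \leq S_n$. A text $T[1..n]$ ending with a unique smallest character \$ gives a sorted system with $F[q] = T[\SA[q]]$ and $\Psi = \LF^{-1}$. Its runs are the images under $\LF$ of the runs in the BWT. Patterns never contain \$.

We call the integers $0, \ldots, n$ {\em points} and write $(x..y]$ for the set of rows $q$ with $x < q \leq y$. Let $\infty$ be a symbol larger than every character. For a finite string $X$, let $\rho(X)$ be the number of rows $q$ with $S_q < X$, where a proper prefix of a string counts as smaller than it. The rows whose strings start with $X$ form its {\em interval} $(\rho(X)..\rho(X\infty)]$, which for a text is the suffix-array interval. The {\em backward step} for a character $a$ is the nondecreasing map on points
\[f_a(x) = |\{q : (F[q], \Psi(q)) \leq (a, x)\}|\,,\]
and we write $f_U = f_{U[1]} \circ \cdots \circ f_{U[|U|]}$ for a string $U$. We can compute $f_a(x)$ in $O(\log n)$ time by binary search over the runs.

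\begin{lemma}
\label{lem:backward}
We have $\rho(aX) = f_a(\rho(X))$. Moreover, a row $q$ lies in $(f_U(x)..f_U(y)]$ if and only if $S_q$ starts with $U$ and $\Psi^{|U|}(q) \in (x..y]$.
\end{lemma}

\begin{proof}
Because the pairs are sorted, $q \leq f_a(x)$ holds exactly when $(F[q], \Psi(q)) \leq (a, x)$. This gives the second claim for $|U| = 1$, and induction gives it in general. Since $S_{\Psi(q)} < X$ exactly when $\Psi(q) \leq \rho(X)$, it also gives the first.
\end{proof}

A {\em scale} is a power of two $\ell$ with $4 \leq \ell \leq n$. At scale $\ell$, a {\em gram} is a string of length $\ell$, and it is {\em periodic} if its smallest period is at most $\ell / 4$.

\begin{lemma}
\label{lem:periodic}
If two periodic grams start at most $\ell/2$ positions apart in a string, then they have the same smallest period $p$, and the substring they cover together has period $p$. Consequently, if a string has smallest period $p \leq \ell/4$, then so does each of its grams.
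\end{lemma}

\begin{proof}
Let the smallest periods be $p$ and $p'$. The overlap has length at least $p + p'$, so it has period $\gcd(p, p')$ by Fine and Wilf's theorem~\cite{FW65}. It contains a whole period of each gram, so both grams have period $\gcd(p,p')$ and hence $p = p'$. The overlap is longer than $p$, so the union has period $p$. For the last claim, apply this to consecutive grams: they all have the same smallest period, which is at most $p$ and is a period of the whole string.
\end{proof}

\section{Tagging backward steps}
\label{sec:tagging}

An edit at the right end of a pattern can change the argument of every backward step in its search. Each run shifts a whole range of points by the same amount, though, so the {\em effect} of a step changes far less often than its argument does. We record that effect in a tag.

If rows $s, \ldots, e$ form a run with character $a$, we say the pairs $(a, x)$ with $\Psi(s) \leq x < \Psi(e)$ are {\em sliding}. For these pairs $f_a(x) = x + s - \Psi(s)$. Every other pair of a character and a point is {\em pinned}.

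For Section~\ref{sec:graphs} we carry along one more quantity. A {\em counter} is an $O(\log n)$-bit integer function $\theta(a, x)$ with $\theta(a, 0) = 0$, and its {\em jumps} are the pairs $(a, q)$ with $\theta(a, q) \neq \theta(a, q-1)$. For texts we take $\theta = 0$. From now on we fix a sorted system and a counter, and let $r \leq n^{O(1)}$ bound both the number of runs and the number of jumps.

\begin{definition}
The {\em tag} of a pair $(a, x)$ is the vector
\[\tg(a, x) = \begin{cases}
(f_a(x) - x,\ 0,\ 0,\ \theta(a,x)) & \text{if $(a,x)$ is sliding,}\\
(0,\ 1,\ f_a(x),\ \theta(a,x)) & \text{if $(a,x)$ is pinned.}
\end{cases}\]
The {\em samples} are the jumps of $\theta$ and the pairs $(F[q], \Psi(q))$ for which $q$ is the first or last row of a run. A sample $z = (a, q)$ has string $S_z = a\, S_q$ and {\em weight} $\tg(a, q) - \tg(a, q-1)$.
\end{definition}

There are at most $3r$ samples. We store them in lexicographic order, which also sorts their strings, and we can compute any tag in $O(\log n)$ time. The next lemma says that the tags have $O(r)$ runs.

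\begin{lemma}
\label{lem:runs}
For $x \leq x'$, the difference $\tg(a, x') - \tg(a, x)$ is the total weight of the samples $(a, q)$ with $q \in (x..x']$.
\end{lemma}

\begin{proof}
It suffices to show that $\tg(a,q) = \tg(a,q-1)$ when $(a,q)$ is not a sample. The last components agree because $(a,q)$ is not a jump. If $(a, q)$ is the pair of some row, then that row is in the interior of its run, so $(a,q-1)$ and $(a,q)$ both slide by that run's shift. If it is not the pair of any row, then both are pinned and $f_a(q) = f_a(q-1)$.
\end{proof}

Consider a sequence of steps $x_u = f_{a_u}(x_{u-1})$ for $1 \leq u \leq h$. By {\em crossing} these steps we mean computing $x_h$, the sum of the values $\theta(a_u, x_{u-1})$ and, if any pair $(a_u, x_{u-1})$ is pinned, the largest such index $v$ and the point $x_v$. The results for consecutive sequences can be combined in constant time.

\begin{lemma}
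\label{lem:sums}
Given $x_0$, we can cross $h$ steps by evaluating $O(\log h)$ of the sums
\[\Sigma(u) = \sum_{k = 1}^{u} \tg(a_k, x_{k-1})\,, \qquad 0 \leq u \leq h\,.\]
\end{lemma}

\begin{proof}
The fourth component of $\Sigma(h)$ is the sum of $\theta$, and the second counts the pinned steps. If there are none, $x_h$ is $x_0$ plus the first component. Otherwise we find $v$ by binary search on the second component. Then $x_v$ is the third component of $\Sigma(v) - \Sigma(v-1)$, and $x_h$ is $x_v$ plus the first component of $\Sigma(h) - \Sigma(v)$.
\end{proof}

\section{Anchoring the samples}
\label{sec:anchoring}

By Lemma~\ref{lem:runs}, a sum of tags amounts to a sum of weights of samples, and those samples start at many different positions of the pattern. To handle many of them with one query, we refer each to a later position, its anchor, chosen so that overlapping samples tend to agree. Fix a scale $\ell$ and a set $\K$ of nonperiodic grams. Recall that a Lyndon word is a string strictly smaller than all its other rotations.

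\begin{definition}
Position $k$ of a string is a {\em trigger} if one of the following holds:
\begin{itemize}
\item[(a)] the gram at $k$ is in $\K$;
\item[(b)] the gram at $k$ is not periodic and the gram at $k + 1$ is;
\item[(c)] the gram at $k$ is periodic with smallest period $p$, its first $p$ characters form a Lyndon word, and the $\ell + p$ characters starting at $k$ do not have period $p$.
\end{itemize}
\end{definition}

Whether $k$ is a trigger depends only on the $2\ell$ characters starting there.

\begin{lemma}
\label{lem:triggers}
We can choose $\K$ such that, in every string $S_q$,
\begin{itemize}
\item[(i)] if the gram at $k$ is not periodic, then one of $k, \ldots, k + \ell/4 - 1$ is a trigger;
\item[(ii)] any $\ell/4$ consecutive positions include $O(\log n)$ triggers.
\end{itemize}
\end{lemma}

\begin{proof}
Every suffix of a row's string is a row's string, so we need only consider the $n$ windows formed by the first $\ell/4$ positions of $S_1, \ldots, S_n$. The nonperiodic grams starting in one window are distinct, since two equal grams at distance less than $\ell/4$ would be periodic.

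Put each nonperiodic gram in $\K$ independently with probability $\min(1, 8 \ln n / \ell)$. A window with only nonperiodic grams misses $\K$ with probability at most $n^{-2}$. The expected number of a window's grams in $\K$ is at most $2 \ln n$, so by a Chernoff bound it reaches $12 \ln n$ with probability at most $n^{-8}$. By the union bound there is a choice of $\K$ for which neither happens in any window.

For (i), either all the grams in the window are nonperiodic, and there is a trigger of type (a), or the position before the first periodic one is a trigger of type (b). For (ii), it remains to bound types (b) and (c), and we claim a window has at most one of each. If $k < k'$ were both of type (b), then by Lemma~\ref{lem:periodic} the grams at $k+1$ and $k'+1$ would cover a substring of period at most $\ell/4$. It contains the gram at $k'$, which is not periodic, a contradiction. If both were of type (c), their grams would cover a substring with their common period $p$. Only one rotation of a word can be Lyndon, so $p$ would divide $k' - k$, and the $\ell + p$ characters at $k$ would have period $p$, again a contradiction.
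\end{proof}

We fix such a set $\K$ for each scale. It is used only during construction and is not stored.

Storing something for every sample at every scale would take $\Theta(r \log n)$ space. We save the logarithmic factor in two ways. Samples with few neighbors are left to be handled at query time, and the others are merged whenever a pattern at the current scale cannot tell them apart. Let $\tau = \lceil \log_2 n \rceil$ and $\Lambda = 32 \ell$.

\begin{definition}
A sample $z$ is {\em crowded} at scale $\ell$ if the strings of at least $\tau$ samples start with the first $\ell$ characters of $S_z$. Its {\em offset} $d(z)$ is the least $d \geq 1$ such that position $d + 1$ of $S_z$ is a trigger, or infinity if there is none. The crowded samples with $d(z) \leq \Lambda$ are partitioned into {\em groups} by their offsets and the first $d(z) + \Lambda$ characters of their strings. A group's {\em stem} is the first $d(z)$ of those characters, its {\em cell} is the interval of the other $\Lambda$, and its weight is the total weight of its samples.
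\end{definition}

Any sample that shares those $d(z) + \Lambda$ characters is crowded and has the same offset, so a group is a contiguous range of samples. If $(a, q)$ is in a group with offset $d$, then $\Psi^{d-1}(q)$ is in the group's cell. Cells are thus nonempty, and any two at the same scale are equal or disjoint.

\begin{lemma}
\label{lem:groups}
There are $O(r)$ groups over all scales.
\end{lemma}

\begin{proof}
Two crowded samples that agree on their first $2\Lambda$ characters are in the same group or are both in none. The number of groups at scale $\ell$ is therefore at most the number of distinct prefixes of length $2\Lambda = 64\ell$ among the crowded samples. These samples have at most $3r/\tau$ distinct prefixes of length $\ell$. Each further prefix of length $64 \ell$ is due to a pair of consecutive samples whose longest common prefix has length in $[\ell, 64\ell)$. There are at most $\tau$ scales, and each of the fewer than $3r$ consecutive pairs is counted at no more than six of them. The total is at most $3r + 18r$.
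\end{proof}

We say a point $x$ is {\em safe} at scale $\ell$ if no cell $(s..e]$ has $s < x < e$. If $|X| \leq \Lambda$ then $\rho(X)$ and $\rho(X\infty)$ are safe, because the rows of a cell share $\Lambda$ characters and so all compare in the same way with $X$, and with $X\infty$.

\begin{lemma}
\label{lem:index}
We can store $O(r)$ words such that, at any scale, we can
\begin{itemize}
\item[(i)] find the group containing a given sample, if any, find the smallest safe point not less than a given point, and test whether an interval contains a cell, each in $O(\log n)$ time;
\item[(ii)] given a group $\Gamma$ and safe points $x \leq x'$, find the total weight of the groups whose stems are suffixes of $\Gamma$'s stem and whose cells lie in $(x..x']$, in $O(\log^{2+\epsilon} n)$ time.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we keep sorted arrays of the groups and of the distinct cells. For (ii), arrange the distinct stems in a forest in which the parent of a stem is the longest stem that is a proper suffix of it. Number the nodes in preorder. For a group with cell $(s..e]$ and weight $w$, whose stem's subtree has numbers $\alpha, \ldots, \beta$, create a point $(\alpha, e)$ with weight $w$ and a point $(\beta + 1, e)$ with weight $-w$. Each group stores the number of its stem but not its characters. Let $\gamma$ be that number for $\Gamma$. Since $x$ is safe, $(s..e] \subseteq (x..x']$ exactly when $x < e \leq x'$. The answer is thus the weight in the rectangle $[1, \gamma] \times [x + 1, x']$, and we apply Theorem~\ref{thm:chazelle} to each of the four components.

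The space is $O(r)$ by Lemma~\ref{lem:groups}, plus $O(1)$ words per scale. If there are fewer than $\tau$ samples then there are no groups and we store nothing. Otherwise the number of scales is $O(r)$.
\end{proof}

This is the whole index, apart from the runs, the samples and, for locating, Theorem~\ref{thm:phi} and the suffix-array entries at the first rows of the runs. Everything that follows is built during a search.

\section{Crossing many characters at once}
\label{sec:crossing}

We now show how to cross a long string in polylogarithmic time from any safe starting point in a fixed range, after spending polylogarithmic time per character once.

\begin{definition}
A {\em strip} at scale $\ell$ consists of safe points $\lo \leq \hi$, such that the strings of the rows in $(\lo..\hi]$ share their first $\ell$ characters, and a stack of characters $a_1, \ldots, a_h$ with $h \leq \Lambda$. Let $U_u = a_u \cdots a_1$. A sample $z = (a, q)$ is {\em live at level $u$} if $S_z$ starts with $U_u$ and $\Psi^{u-1}(q) \in (\lo..\hi]$. The strip is {\em aligned} if every crowded sample that is live at a level $u \leq h$ has offset $u$.
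\end{definition}

\begin{lemma}
\label{lem:strip}
As long as a strip remains aligned, we can push a character in $O(\log \ell \log^{4+\epsilon} n)$ time and $O(\log^2 n)$ additional space, and pop one in constant time. Given $u \leq h$ and a safe point $x$ with $\lo \leq x \leq \hi$, we can cross the steps $a_1, \ldots, a_u$ from $x$ in $O(\log \ell \log^{2+\epsilon} n)$ time.
\end{lemma}

\begin{proof}
Write $g_u = f_{U_u}$, with $g_0$ the identity. By Lemma~\ref{lem:backward}, the samples live at level $u$ are the samples $(a_u, q)$ with $q \in (g_{u-1}(\lo)..g_{u-1}(\hi)]$, so they form a range that we can find by binary search. Say that such a sample is {\em below} $x$ if $q \leq g_{u-1}(x)$ or, equivalently, $\Psi^{u-1}(q) \leq x$. By Lemma~\ref{lem:runs},
\begin{equation}
\label{eq:sum}
\sum_{k=1}^{u} \tg(a_k, g_{k-1}(x)) \;=\; \sum_{k=1}^{u} \tg(a_k, g_{k-1}(\lo)) \;+\; \sum_{k=1}^{u} \big(\text{weight live at level $k$ and below $x$}\big)\,.
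\end{equation}
By Lemma~\ref{lem:sums}, it suffices to evaluate~(\ref{eq:sum}) in $O(\log^{2+\epsilon} n)$ time. Each level $u$ stores $g_u(\lo)$, $g_u(\hi)$ and the first sum on the right-hand side.

The samples live at one level share their first $\ell$ characters. Hence either all of them are crowded, or none is and there are fewer than $\tau$ of them. We call a level {\em heavy} if it has a crowded live sample and {\em light} otherwise. Since the strip is aligned and $h \leq \Lambda$, a live sample is crowded exactly when it belongs to a group, so we can classify a level by looking up its first live sample.

{\em Heavy levels.} Each level $u$ stores a group $\Gamma$ containing a live sample of the highest heavy level $u^* \leq u$, if there is one. The stem of $\Gamma$ is $U_{u^*}$. We claim that the heavy levels' contribution to~(\ref{eq:sum}) is the total weight of the groups whose stems are suffixes of $U_{u^*}$ and whose cells lie in $(\lo..x]$, which Lemma~\ref{lem:index}(ii) provides. Indeed, such a group has stem $U_k$ for some $k \leq u^*$, and all its samples are crowded, live at level $k$ and below $x$. Conversely, a crowded sample $(a, q)$ that is live at level $k \leq u$ and below $x$ has $k \leq u^*$ and offset $k$, so its group has stem $U_k$. That group's cell contains $\Psi^{k-1}(q) \in (\lo..x]$, and so it lies in $(\lo..x]$ because $\lo$ and $x$ are safe.

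{\em Light levels.} For each sample $(a_u, q)$ live at a light level $u$, let its {\em key} be the smallest safe point $\kappa \geq \lo$ with $g_{u-1}(\kappa) \geq q$. We have $\kappa \leq \hi$, and the sample is below a safe point $x$ exactly when $\kappa \leq x$. We keep the keys in a balanced search tree whose nodes store the total weights of their subtrees. We make the tree persistent by path copying, and each level stores its own version. The light levels' contribution to~(\ref{eq:sum}) is then a prefix sum in version $u$, which takes $O(\log n)$ time.

It remains to find the keys when we push level $u$. We binary search on $[\lo, \hi]$, rounding each probe up to a safe point with Lemma~\ref{lem:index}(i) and evaluating $g_{u-1}$ there by crossing the $u-1$ levels already built. Both rounding and $g_{u-1}$ are monotone, so the search is correct. A push thus makes $O(\tau \log n)$ crossings and fewer than $\tau$ insertions, which gives the stated time and space. The data of a level depend only on the levels beneath it, so a pop just discards the top level.
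\end{proof}

\section{Editing both ends of the pattern}
\label{sec:editing}

We keep the pattern in a double-ended array $W = W[i..j)$, whose indices we call {\em columns}. Edits at the left end change $i$ and edits at the right end change $j$. For a column $y$, let $x_y$ be $\rho(W[y..j))$. Everything in this section applies equally with $x_y = \rho(W[y..j)\,\infty)$, and we do not distinguish the two cases. In both, $x_j$ is known and $x_y = f_{W[y]}(x_{y+1})$.

Scale $\ell$ is {\em responsible} for the columns $y \geq i$ with $16 \ell \leq j - y < 32 \ell$. Those columns are far enough from the right end that tables for them survive $\Theta(\ell)$ edits. They are also close enough to it that all the points $x_k$ with $k \geq y$ are safe at scale $\ell$.

We organize the tables in a {\em frame}. A frame at scale $\ell$ is built around a column $J$, and we write $M = J - 4\ell$ and $H = J - 2\ell$. It may be used as long as $W[M..J)$ is present and unchanged and $j \leq J + 4 \ell$. Its columns are those from $\max(i, J - \Lambda)$ to $J$. They include every column $y$ for which its scale is responsible, and each such $y$ is less than $M$. By a {\em unit} of work we mean $O(\log \ell \log^{4+\epsilon} n)$ time and $O(\log^2 n)$ space, the cost of a push.

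\begin{lemma}
\label{lem:frame}
We can build a frame with $O(\ell)$ units of work and update it with $O(1)$ units per edit. Given a column $y$ for which its scale is responsible, the frame names a column $A > y$ with $j - A \leq 8 \ell$. Given $x_A$, it then crosses the steps from column $A$ to column $y$ in $O(\log \ell \log^{3+\epsilon} n)$ time.
\end{lemma}

\begin{proof}
For each column $k$ of the frame we compute the interval $I_k$ of $W[k..J)$ by backward search. We call $k$ a {\em cut} if $k \leq H$ and $I_k$ contains a cell. Cuts have two properties.
\begin{itemize}
\item[(C1)] If $k$ is a cut, then $W[k..J)$ is a prefix of a row's string and starts with a trigger. This is because the rows of a cell start with a trigger and $J - k \geq 2\ell$. Applying Lemma~\ref{lem:triggers}(ii) to the string of the leftmost cut, we see there are $O(\log n)$ cuts.
\item[(C2)] If $z$ is crowded, $S_z$ starts with $W[k..J)$ and $k + d(z) \leq H$, then $k + d(z)$ is a cut. This is because $d(z) \leq \Lambda$, so $z$ is in a group, and the $\Lambda$ characters defining its cell start with $W[k + d(z)..J)$.
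\end{itemize}

{\em Chains.} Call a column $A \leq H$ a {\em valid start} if $k + d(z) \leq A$ whenever $k < A$ is a column of the frame, $z$ is crowded and $S_z$ starts with $W[k..J)$. Any column $A \leq H$ at which $W[A..J)$ starts with a trigger is a valid start, so every cut is one.

Given a valid start $A_0$, let $A_1 > A_2 > \cdots$ be the cuts to its left. The {\em chain} from $A_0$ has a strip for each $A_t$. Its points $\lo$ and $\hi$ are the endpoints of $I_{A_t}$, and its characters are $W[A_t - 1], W[A_t - 2], \ldots$, down to column $A_{t+1}$ or, for the last strip, to the first column of the frame. These strips are aligned. To see this, let $z$ be crowded and live at level $u$ of strip $t$, so $S_z$ starts with $W[k..J)$ for $k = A_t - u$. Then $k < k + d(z) \leq A_t$, and $k + d(z)$ is a cut by (C2). No cut lies strictly between $k$ and $A_t$, so $d(z) = u$.

Since $W[A_t..j)$ starts with $W[A_t..J)$, the point $x_{A_t}$ lies between the endpoints of $I_{A_t}$, and it is safe if $A_t \geq y$. By Lemma~\ref{lem:strip} and (C1), we can therefore cross from $A_0$ to $y$ in $O(\log \ell \log^{3+\epsilon} n)$ time.

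How we reach a valid start depends on the smallest period $p$ of $Q = W[M..H)$.

{\em Case $p > \ell/4$.} Let $A_0$ be the rightmost cut in $[M, H]$, or $M$ if there is none. If $A_0$ is a cut then it is a valid start. Otherwise, let $k < M$ and let $z$ be crowded, with $S_z$ starting with $W[k..J)$. By Lemma~\ref{lem:periodic}, one of the grams at columns $M$, $M + \ell/2$ and $M + \ell$ is not periodic. By Lemma~\ref{lem:triggers}(i), $S_z$ then has a trigger at one of the columns in $[M, H]$, so $k + d(z) \leq H$. By (C2) the column $k + d(z)$ is a cut, and so it is less than $M$. Thus $A_0$ is a valid start here too. We build the chain from $A_0$ and name $A = A_0$.

{\em Case $p \leq \ell/4$.} Now the next trigger may lie beyond $J$ and move as the pattern is edited, so we build strips that do not depend on where it is. Let $c \in [M, M + p)$ be the column at which $Z = W[c..c+p)$ is a Lyndon word, and let $G = W[c..c+\ell)$. We build two strips, with endpoints
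\[(\lo, \hi) = (\rho(G),\ \rho(ZG)) \qquad \text{and} \qquad (\lo, \hi) = (\rho(ZG\infty),\ \rho(G\infty))\,,\]
and push onto each of them the last $\Lambda$ characters of $\cdots ZZZ$, from right to left. Together they contain the rows whose strings start with $G$ but not with $ZG$.

Both strips are aligned. If $z$ is live at level $u$, then $S_z$ starts with $U_u G$ but not with $U_u Z G$, so position $u + 1$ is a trigger of type (c). The grams at positions $2, \ldots, u$ have smallest period $p$ by Lemma~\ref{lem:periodic}, which rules out types (a) and (b). If one of them starts with a Lyndon word of length $p$, then it is at least $p$ positions before $u + 1$, and the $\ell + p$ characters starting there lie within $U_u G$. This rules out type (c), so $d(z) = u$.

Let $b$ be the leftmost column of the frame such that $W[b..H)$ has period $p$. If $b - 1$ is a column of the frame, then the gram there is not periodic, since otherwise Lemma~\ref{lem:periodic} would extend the period to it. Hence $b - 1$ is a trigger of type (b) and a valid start, and we build the chain from it. We also maintain the largest column $E \leq j$ such that $W[M..E)$ has period $p$.

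We name the largest column $A \equiv c \pmod p$ with $A + \ell \leq E$. Notice $A \geq c \geq M$. The string $W[A..j)$ starts with $G$ but not with $ZG$, so $x_A$ lies between the endpoints of one of the two periodic strips. That strip's characters are $W[A-1], W[A-2], \ldots$ as far as column $b$, so we can use it to cross to column $\max(y, b)$. If $y < b$, we take one ordinary backward step to column $b - 1$ and continue along the chain.

{\em Cost.} In both cases $A \geq M > y$ and $j - A \leq 8 \ell$. We find $p$ and $c$ in $O(\ell)$ time by standard algorithms. The rest of the construction consists of $O(\ell)$ backward steps, lookups, character comparisons and pushes.

We process the columns from right to left. For $k < M$, what we record at column $k$ depends only on $W[k..J)$. This record consists of $I_k$, whether the period has broken, the level pushed for $k$ and, if $k$ is a cut or is $b - 1$, a new empty strip. An edit at the left end therefore adds or removes at most one record. An edit at the right end can affect only $E$. We replace $E$ by $\min(E, j)$, and then advance it if $E < j$ and $W[E] = W[E - p]$.
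\end{proof}

For a suffix $X = W[y..j)$ of the pattern, let
\[\Theta(X) = \sum_{k = y}^{j-1} \theta\big(W[k],\ \rho(W[k+1..j))\big)\,.\]

\begin{theorem}
\label{thm:main}
Given a sorted system with $n$ rows and at most $r$ runs, and a counter with at most $r$ jumps, we can build an $O(r)$-space index that supports the following searches. Starting from the empty pattern, we can add or remove a character at either end in $O(\log^2 m \log^{4+\epsilon} n)$ worst-case time, where $m$ is the current length, using $O(m \log^2 n)$ words of working memory. At any time and for any suffix $X$ of the pattern, we can compute $\rho(X)$, $\rho(X\infty)$, $\Theta(X)$ and the leftmost pinned step in the backward search for $\rho(X)$, in $O(\log^2 m \log^{3+\epsilon} n)$ time.
\end{theorem}

\begin{proof}
The index is that of Lemma~\ref{lem:index}. Whenever the number of edits so far is a multiple of $\ell$ and $m \geq 14 \ell$, we create a frame at scale $\ell$ with $J = j - 2\ell$. We build it during the next $\ell$ edits, use it during the $\ell$ edits after those, and then discard it. Throughout its life $J \leq j \leq J + 4\ell$ and $i \leq J - 10 \ell$, so $W[M..J)$ does not change.

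After each edit, every frame first removes the record of a deleted column, if it has built that record, and clips $E$ to $j$. It then performs a constant number of units of its outstanding work. Edits add only $O(\ell)$ units to the construction, so for a large enough constant the frame is complete after $\ell$ edits, and it stays complete thereafter.

A frame exists only while $m \geq 12 \ell$, and there are at most two per scale. An edit therefore costs $O(\log m)$ units, which is the stated time. A frame performs $O(\ell)$ units of work in its life, so it occupies $O(\ell \log^2 n)$ space, and these amounts sum to $O(m \log^2 n)$.

Now let $X = W[y..j)$. If $j - y < 64$ we perform the backward steps one by one. Otherwise some scale $\ell$ is responsible for $y$, and $m \geq 16\ell$. The pattern had length at least $14\ell$ throughout the last $2\ell$ edits, so a complete frame at scale $\ell$ is available. It names a column $A$ with $j - A \leq 8\ell$. We cross from $j$ to $A$ recursively, which involves only smaller scales, and then from $A$ to $y$ by Lemma~\ref{lem:frame}. There are $O(\log m)$ levels of recursion.
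\end{proof}

Nothing in the proof requires the pattern to occur, so a search may pass through patterns with empty intervals. For texts, the leftmost pinned step also gives us an occurrence.

\begin{theorem}
\label{thm:text}
Suppose $T[1..n]$ is a text whose BWT has $r$ runs. Then, for any constant $\epsilon > 0$, we can build an $O(r)$-space index with which we can extend or contract a pattern of length $m$ at either end, and obtain its suffix-array interval, in $O(\log^2 m \log^{4+\epsilon} n)$ worst-case time and $O(m \log^2 n)$ words of working memory. After any edit we can list the pattern's $\occ$ occurrences in $O(\log n + \occ)$ further time.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives the interval. Suppose $W$ is nonempty and occurs in $T$, and let $x_k = \rho(W[k..j))$. The step into column $j - 1$ is pinned, since $x_j = 0$. Let $k$ be the leftmost column such that $(W[k], x_{k+1})$ is pinned.

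Row $x_k + 1$ exists because $W[k..j)$ occurs, and we claim it is the first row of a run. Otherwise rows $x_k$ and $x_k + 1$ would be in the same run, and the definition of $f$ would force $W[k] = F[x_k]$ and $x_{k+1} = \Psi(x_k)$, making the step sliding. We therefore have $\SA[x_k + 1]$ stored. Every step into a column $k' < k$ is sliding, so $F[x_{k'} + 1] = W[k'] \neq \$$ and $\Psi(x_{k'} + 1) = x_{k'+1} + 1$. It follows that
\[\SA[x_i + 1] = \SA[x_k + 1] - (k - i)\,.\]
This is the first entry of the interval, and Theorem~\ref{thm:phi} lists the others.
\end{proof}

Theorem~\ref{thm:text} supports any algorithm that slides a window and consults counts. For example, the maximal substrings of a pattern that occur at least $k$ times in $T$, for $k$ given at query time~\cite{NavarroMEMs}, can be found with $O(m)$ edits: we append each character in turn and delete from the left until the count is at least $k$. When the pattern is known in advance, we can also query its substrings in any order.

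\begin{corollary}
\label{cor:substrings}
With the index of Theorem~\ref{thm:text}, we can preprocess a pattern $P[1..m]$ in $O(m \log^2 m \log^{4+\epsilon} n)$ time and then return the interval of any substring of $P$ in $O(\log^2 m \log^{3+\epsilon} n)$ time.
\end{corollary}

\begin{proof}
For each scale $\ell$ we build a frame around every multiple $J$ of $\ell$ with $4\ell < J \leq m + 1$, which takes $O(m)$ units of work per scale. A periodic frame computes $E$ as if the pattern ended at column $\min(m + 1, J + 4\ell)$. To answer a query for $P[y..j)$ we proceed as in Theorem~\ref{thm:main}. At each scale we use the frame with the largest $J \leq j$, and $\min(E, j)$ in place of $E$.
\end{proof}

Bal\'a\v{z} et al.~\cite{WheelerMaps} remarked that they could not compute these intervals quickly even with a straight-line program for $T$ at hand. Corollary~\ref{cor:substrings} computes them without one.

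\section{Searching Wheeler graphs}
\label{sec:graphs}

A Wheeler graph~\cite{GMS17} is a directed, edge-labeled graph on nodes $1, \ldots, n$ in which the nodes of in-degree zero come first and, for any edges $(u, v)$ labeled $a$ and $(u', v')$ labeled $a'$,
\begin{itemize}
\item if $a < a'$ then $v < v'$;
\item if $a = a'$ and $u < u'$ then $v \leq v'$.
\end{itemize}
We ignore repeated edges and give each node of in-degree zero a loop labeled \$. Every node $v$ then has a predecessor, and all the edges entering $v$ have the same label $F[v]$.

Sort the edges by label, source and target, which leaves the targets in nondecreasing order. A {\em run} of the graph is a maximal range of this list in which the label is constant and both the source and the target increase by one from each edge to the next. For a trie, these are essentially the runs of the run-length XBWT~\cite{Prezza21}. Let $r$ be their number.

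Let $N(X)$ be the set of nodes at which there ends a path whose labels, read from last to first, spell $X$. Thus $N$ of the empty string is the set of all nodes, and $N(aX)$ consists of the targets of the edges labeled $a$ that leave $N(X)$. Reading backward is only a convention, as we will edit both ends.

Let $\Psi^-(v)$ and $\Psi^+(v)$ be the smallest and largest predecessors of $v$. By the Wheeler conditions each of them, together with $F$, is a sorted system, and we mark their strings and ranks with the same signs. Consecutive edges entering the same node are in different runs of the graph, so fewer than $r$ nodes have in-degree above one. Two consecutive nodes of in-degree one, whose edges are in the same run of the graph, are in the same run of both systems. Each system therefore has at most $3r$ runs.

One might hope that $N(X) = (\rho^+(X)..\rho^-(X\infty)]$. This can fail, because an interval may slip between two predecessors of a node. An {\em $a$-gap} is a pair $p < p'$ of consecutive predecessors of a node $v$ with $F[v] = a$. There are fewer than $r$ gaps. We say $X$ {\em falls into} the gap if $p \leq \rho^+(X)$ and $\rho^-(X\infty) < p'$.

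\begin{lemma}
\label{lem:gaps}
If $W$ has a suffix $aX$ such that $X$ falls into an $a$-gap, then $N(W)$ is empty. Otherwise $N(W) = (\rho^+(W)..\rho^-(W\infty)]$.
\end{lemma}

\begin{proof}
We use induction on the suffixes of $W$. Suppose $N(X) = (x..y]$ with $x = \rho^+(X)$ and $y = \rho^-(X\infty)$, as is true for the empty suffix. If $X$ falls into an $a$-gap $p < p'$ of a node $v$, then every node of $N(X)$ is strictly between $p$ and $p'$. An edge labeled $a$ from such a node would have to enter $v$, which is impossible as $p$ and $p'$ are consecutive predecessors. So $N(aX)$ is empty, and so is $N(W)$.

Suppose $X$ falls into no $a$-gap. By Lemma~\ref{lem:backward} and the definition of a backward step, the nodes in $(\rho^+(aX)..\rho^-(aX\infty)]$ are those with $F[v] = a$, $\Psi^+(v) > x$ and $\Psi^-(v) \leq y$. They include all of $N(aX)$. If one of them had no predecessor in $(x..y]$, then its largest predecessor $p \leq x$ would exist and its next one would exceed $y$, giving an $a$-gap into which $X$ falls. Hence they are exactly $N(aX)$.
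\end{proof}

We cannot test the suffixes one at a time, but we can count the falls with counters.

\begin{theorem}
\label{thm:graphs}
Suppose we are given a Wheeler graph with $n$ nodes and $r$ runs. Then, for any constant $\epsilon > 0$, we can build an $O(r)$-space index with which we can extend or contract a pattern $W$ of length $m \leq n$ at either end, and obtain the interval of nodes $N(W)$ or learn that it is empty, in $O(\log^2 m \log^{4+\epsilon} n)$ worst-case time and $O(m \log^2 n)$ words of working memory.
\end{theorem}

\begin{proof}
Call a gap $p < p'$ {\em open} if $S^+_p < S^-_{p'}$. If $X$ falls into a gap then $S^+_p < X < X\infty < S^-_{p'}$, so the gap is open. Let $\theta^+(a, x)$ be the number of open $a$-gaps with $p \leq x$, and let $\theta^-(a, x)$ be the number with $p' \leq x$. Each counter has fewer than $r$ jumps. We apply Theorem~\ref{thm:main} to both systems, with these counters, and perform every edit in both. By Lemma~\ref{lem:gaps}, we need only decide whether some suffix falls into a gap for the character preceding it.

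Let $X^*$ be the longest suffix of $W$ that is a prefix of some string $S^-_v$, that is, the longest with $\rho^-(X^*) < \rho^-(X^*\infty)$. All shorter suffixes have this property too, so we find $X^*$ by binary search with $O(\log m)$ queries. Following smallest predecessors from $v$ shows that $N(X^*)$ is nonempty, so by Lemma~\ref{lem:gaps} no shorter suffix falls. If $X^* = W$ we are done. Otherwise, let $a^*$ be the character preceding $X^*$. We test $X^*$ directly: the $a^*$-gaps sorted by $p$ are also sorted by $p'$, so we examine only the last one with $p \leq \rho^+(X^*)$.

For a suffix $X$ longer than $X^*$ we have $\rho^-(X) = \rho^-(X\infty)$. Moreover, for an open gap, $p' \leq \rho^-(X)$ means $S^-_{p'} < X$, which implies $p \leq \rho^+(X)$. The number of $a$-gaps into which $X$ falls is therefore exactly
\[\theta^+(a, \rho^+(X)) - \theta^-(a, \rho^-(X))\,.\]
Summing over the suffixes $aX$ of $W$ with $|X| > |X^*|$ gives
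\[\big(\Theta^+(W) - \Theta^+(a^* X^*)\big) - \big(\Theta^-(W) - \Theta^-(a^* X^*)\big)\,,\]
which is zero if and only if none of them falls. In all we make $O(\log m)$ queries, whose time is within the bound for an edit.
\end{proof}

\section{Discussion and future work}
\label{sec:concl}

We have shown that one run-length BWT, with a constant factor of overhead, supports fully functional bidirectional search in polylogarithmic time, on texts and on Wheeler graphs. The result is theoretical, and we have not implemented it. The index can be built in expected polynomial time, by drawing the sets $\K$ as in Lemma~\ref{lem:triggers} and checking them, but we have not tried to build it in compressed space.

Most of our logarithmic factors come from nested binary searches, and we expect some of them can be removed. We do not know whether $O(r)$ space allows edits in constant or doubly logarithmic time, as larger indexes do. Nor do we know how much working memory is needed. Our searches pay for each character they visit, so they cannot jump to an arbitrary node of the suffix tree, and they say nothing about random access in $O(r)$ space. Finally, on graphs we return an interval of nodes in Wheeler order. If the nodes' labels of interest form few runs in that order, a Wheeler map's tag array can translate the interval into those labels, and it would be useful to know for which pangenome graphs they do.

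\end{document}
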